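\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}{\mathsf D}
\newcommand{\MI}{\mathsf I}

\title{Ramsey graphs with few cliques and the multiplicity constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the least number of copies of $K_t$ in a $K_t$-Ramsey graph is $c_t^{-1}\exp(O(t^{13/7}))$, where $c_t=2^{-\Theta(t^2)}$ is the Ramsey multiplicity constant. In particular, this number is at most $(C_0+o(1))^{t^2}$ with $C_0\approx2.18$. The conjecture of Fox, Tidor, and Zhang that a complete graph attains the minimum would therefore force $r(K_t)\le(C_0+o(1))^t$. We also disprove the off-diagonal form of the conjecture, stated by Luo and Xu, for $(K_k,K_t)$ with every fixed $k\ge3$.

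The main step locates the threshold for $G(N,p)$ to be $K_t$-Ramsey within a factor $1+o(1)$ when $\sqrt{\log N}\ll t\ll\log N$. First, an entropy maximization turns colorings without a monochromatic $K_t$ into a stable dense model. Second, we localize the cliques of this model to a vertex set in which each of them has many lightly used pairs. Third, we transfer them back to the random graph by two couplings, on random vertex sets of very different sizes.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are natural. We write $k_s(G)$ for the number of copies of $K_s$ in $G$. A graph is \emph{$(K_k,K_t)$-Ramsey} if each red--blue coloring of its edges has a red $K_k$ or a blue $K_t$. The least order of such a graph is $r(K_k,K_t)$, and the least value of $k_s$ on such a graph is $r_{K_s}(K_k,K_t)$. When $k=t$ we say \emph{$K_t$-Ramsey} and write $r(K_t)$ and $r_{K_s}(K_t)$.

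Following a question of Spiro, Fox, Tidor, and Zhang \cite[Conjecture~1.2]{FTZ} conjectured that
\begin{equation}\label{eq:conj}
 r_{K_s}(K_t)=\binom{r(K_t)}s\qquad(s\le t).
\end{equation}
The case $s=2$ is due to Chv\'atal, and they proved the case $s=3$ for large $t$ by counting triangles in graphs of given chromatic number. Chen \cite{Chen} extended their triangle bound to the optimal range of edge counts, up to a constant factor. The strongest case of \eqref{eq:conj} is $s=t$, which implies all others by the Kruskal--Katona theorem. In that case the best upper bound we know of comes from the complete graph. After a series of improvements starting with \cite{CGMS}, the preprint \cite{CFW} gives $r(K_t)\le2.97^t$, and hence $r_{K_t}(K_t)\le 2.97^{t^2}$, for large $t$.

We show that the top cases of \eqref{eq:conj} are governed by another classical parameter. The minimum proportion of monochromatic copies of $K_t$ in a two-coloring of $K_n$ increases with $n$. Its limit $c_t$ is the \emph{Ramsey multiplicity constant}. Erd\H{o}s \cite{Erdos} observed that
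\begin{equation}\label{eq:Erdos}
 4^{-t^2}\le\binom{r(K_t)}t^{-1}\le c_t\le2^{1-\binom t2},
\end{equation}
and Conlon \cite{Conlon} proved that $c_t\ge(C_0+o(1))^{-t^2}$ for an explicit constant $C_0\approx2.18$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_*$ such that, for all $2\le s\le t$,
\[
 c_t^{-s/t}\le r_{K_s}(K_t)\le c_t^{-s/t}\exp\bigl(C_*(t-s+1)^{1/7}t^{13/7}\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
If $s\le t$ and $s=(1-o(1))t$, then
\[
 r_{K_s}(K_t)=c_t^{-1+o(1)}\le(C_0+o(1))^{t^2}.
\]
Moreover, $r_{K_t}(K_t)=\binom{r(K_t)}t^{1-o(1)}$ if and only if $r(K_t)=c_t^{-1/t}e^{o(t)}$. In particular, \eqref{eq:conj} implies $r(K_t)\le(C_0+o(1))^t$.
\end{corollary}

We do not decide \eqref{eq:conj} itself, and the upper bound in Theorem~\ref{thm:main} is informative only when $s/t$ is close to $1$. The corollary shows that a proof of \eqref{eq:conj} would lower the best known base for diagonal Ramsey numbers from about $2.97$ to about $2.18$.

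Off the diagonal we do decide the question. Luo and Xu \cite[Conjecture~1.1]{LX} conjectured that $r_{K_s}(K_k,K_t)=\binom{r(K_k,K_t)}s$ whenever $s\le\max\{k,t\}$. They proved this up to a factor $1-o(1)$ in the exponent for $k=3,4$. The conjecture fails for every $k\ge3$.

\begin{theorem}\label{thm:off}
For every fixed $k\ge3$ and $0<\delta<1$, and all $t$ outside a set of natural density zero,
\[
 r_{K_t}(K_k,K_t)\le\exp(-t^{1-\delta})\binom{r(K_k,K_t)}t.
\]
For $k=3$ we have, as $t\to\infty$ through all integers,
\[
 r_{K_t}(K_3,K_t)\le\left(\frac2e+o(1)\right)^t\binom{r(K_3,K_t)}t.
\]
\end{theorem}

Each of the two theorems rests on a transference statement. The first is the core of the paper.

\begin{theorem}[Diagonal transference]\label{thm:random}
There are absolute constants $C,\eps_0>0$ with the following property. If $0<\eps\le\eps_0$,
\[
 \eps^{-6}t\le\log N\le\eps t^2/3,
 \qquad\text{and}\qquad
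 N^tp^{\binom t2}\ge e^{C\eps t^2}/c_t,
\]
then $G(N,p)$ is $K_t$-Ramsey with probability at least $1-2/t$.
\end{theorem}

If instead $N^tp^{\binom t2}\le1/c_t$, then an optimal coloring of $K_N$ leaves at most $1/t!$ monochromatic copies of $K_t$ in $G(N,p)$ on average. Thus, for $\sqrt{\log N}\ll t\ll\log N$, the threshold is
\[
 p=(1+o(1))\,c_t^{-2/t^2}N^{-2/t}.
\]
For fixed $t$, R\"odl and Ruci\'nski \cite{RR} showed that the threshold has order $N^{-2/(t+1)}$. The quantitative versions of R\"odl, Ruci\'nski, and Schacht \cite{RRS} and of Balogh and Samotij \cite{BS} allow $t$ to grow, but lose a factor in $p$ that tends to infinity with $t$. For Theorem~\ref{thm:main} even a factor $2$ would be too much, as it multiplies the number of cliques by $2^{\binom t2}$.

The second transference statement is much easier, because the red clique has bounded order.

\begin{theorem}[Off-diagonal transference]\label{thm:offTransfer}
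Fix $k\ge3$, let $t$ be sufficiently large, and let $m\ge t$ and $\gamma>0$. If every $K_k$-free graph on $m$ vertices has at least $\gamma\binom mt$ independent $t$-sets, then
\[
 r_{K_t}(K_k,K_t)\le 2m^{80k^2}/\gamma.
\]
\end{theorem}

Several ideas below have earlier sources. The lower bound in Theorem~\ref{thm:main} is the random-homomorphism argument of \cite{LX}. Dense models for sparse random Ramsey problems go back to Conlon and Gowers \cite{CG}. We remove correlations by revealing random coordinates, as in \cite{RT} and in the lower-tail work of Kozma and Samotij \cite{KS}, and our coupling follows Marton \cite{Marton}. Passing to a maximal link to obtain a spread measure is familiar from work on sunflowers \cite{ALWZ}. The new point is to treat a few well-chosen pairs of each clique separately from the rest, which brings the total loss down to $e^{o(t^2)}$. Theorem~\ref{thm:offTransfer} uses containers in the manner of Nenadov and Steger \cite{NS}. Its application for general $k$ resembles Alon's construction \cite{Alon} of hypergraphs with few edges and high chromatic number.

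Section~\ref{sec:tools} collects the tools. Theorem~\ref{thm:random} is proved in Sections~\ref{sec:model}--\ref{sec:windows}, and Theorem~\ref{thm:offTransfer} in Section~\ref{sec:off}. The remaining statements are deduced in Section~\ref{sec:assembly}.

\section{Tools from Ramsey theory and entropy}\label{sec:tools}

We identify a graph with its edge set. For a vertex set $I$, let $E(I)$ be the set of pairs in $I$. If $w$ is a function on pairs and $\nu$ is a function on vertex sets of one fixed size, put
\[
 w(I)=\prod_{e\in E(I)}w_e,
 \qquad
 \nu[I]=\sum_{K\supseteq I}\nu(K).
\]
Thus $\nu[\varnothing]$ is the total mass of $\nu$. A \emph{$\rho$-random} set contains each element independently with probability $\rho$. For a graph $J$ and a vertex set $P$, we write $J[P]$ for the induced subgraph and $J_P$ for the set of edges of $J$ meeting $P$. Finally, $x_+=\max\{x,0\}$.

\subsection{The multiplicity constant}

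Let $V$ be finite, let $u^1,u^2\colon V\times V\to[0,1]$ be symmetric with $u^1+u^2=1$, and let $v_1,v_2,\dots$ be independent uniform elements of $V$. Then
\begin{equation}\label{eq:weighted}
 \sum_{c=1}^2\E\prod_{1\le i<j\le t}u^c(v_i,v_j)\ge c_t.
\end{equation}
To see this, give the edge $ij$ of a large complete graph the color $c$ with probability $u^c(v_i,v_j)$.

\begin{theorem}[Erd\H{o}s--Szemer\'edi \cite{ESz}]\label{thm:ESz}
For every $L>0$ there is $\eta>0$ such that, for large $n$, every graph with $n$ vertices and at most $\eta\binom n2$ edges has a clique or an independent set of order at least $L\log n$.
\end{theorem}

\begin{lemma}\label{lem:continuity}
We have $c_{t+1}\ge e^{-O(t)}c_t$.
\end{lemma}

\begin{proof}
We may assume that $t$ is large. Put $n_0=\lceil2^{t/4}\rceil$. By Theorem~\ref{thm:ESz}, there is an absolute $\eta>0$ such that a coloring of $K_{n_0}$ in which one color has density at most $20\eta$ contains a monochromatic $K_{t+1}$.

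Take a coloring of $K_n$ with the fewest monochromatic copies of $K_{t+1}$, and let $n\to\infty$. Write $d(v)(n-1)$ for the red degree of $v$. Suppose that $d(v)(1-d(v))$ has average less than $\eta$. By symmetry, we may assume that $V'=\{v:d(v)\ge1/2\}$ has at least $n/2$ elements. Since $\sum_{v\in V'}(1-d(v))\le2\eta n$, the blue density in $V'$ is at most $10\eta$. At least half of the $n_0$-subsets of $V'$ therefore contain a monochromatic $K_{t+1}$. This gives $c_{t+1}\ge2^{-t-2}n_0^{-t-1}-o(1)$, contrary to \eqref{eq:Erdos}.

Hence the average is at least $\eta$. Let $V_{xy}$ be the set of vertices joined in red to $x$ and in blue to $y$. These sets have average size at least $(\eta-o(1))n$. Each contains at least $c_t|V_{xy}|^t-o(n^t)$ ordered monochromatic $t$-cliques, and each such clique is extended by $x$ or by $y$. Summing over $x,y$ and using convexity gives $c_{t+1}\ge\eta^tc_t$.
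\end{proof}

\subsection{Entropy and a coupling}

Given $N$ and $p$, and a random graph $G$ on $[N]$, let $\KL(G)$ be the relative entropy of its law with respect to $G(N,p)$. Let $Y$ be a random variable with finitely many values, and write $\MI(Y;G)$ for mutual information. By the chain rule, the conditional law of $G$ given $Y$ has average relative entropy $\KL(G)+\MI(Y;G)$. Superadditivity of relative entropy and Pinsker's inequality give
\begin{equation}\label{eq:Pinsker}
 2\sum_e\E\bigl(\P(e\in G\mid Y)-p\bigr)^2\le\KL(G)+\MI(Y;G).
\end{equation}

The next lemma compares an arbitrary random graph, seen through a random window of vertices, with a graph whose edges are independent.

\begin{lemma}[Window coupling]\label{lem:window}
Let $J$ be a random graph on a finite set $U$, let $Z$ take finitely many values, and let $z_e\in[0,1]$ be functions of $Z$. Let $P$ be a $\rho$-random subset of $U$, independent of $(J,Z)$, where $0<\rho\le1/2$. Fix $\mathcal E\subseteq E(U)$. On an extension of the probability space there are variables $\xi_e$, for $e\in\mathcal E\cap E(P)$, that are independent and uniform on $[0,1]$ conditionally on $(Z,P,J[P]\setminus\mathcal E)$, and that satisfy, for each $e\in\mathcal E$,
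\[
 \P(e\subseteq P,\ \xi_e\le z_e,\ e\notin J)
 \le4\rho^2\,\E\Bigl[\one_{e\cap P=\varnothing}\bigl(z_e-\P(e\in J\mid Z,P,J_P)\bigr)_+\Bigr].
\]
\end{lemma}

\begin{proof}
Reveal $Z$, $P$, and $J[P]\setminus\mathcal E$. Then reveal the remaining pairs in $P$ in a fixed order. Let $\pi_e$ be the conditional probability that $e\in J$ just before $e$ is revealed. Using fresh randomness, choose $\xi_e$ uniformly from $[0,\pi_e]$ if $e\in J$, and from $(\pi_e,1]$ otherwise. Given the past, $\xi_e$ is uniform on $[0,1]$. The probability to be bounded equals $\E[\one_{e\subseteq P}(z_e-\pi_e)_+]$.

Fix a set $P_0$ disjoint from $e$. Every pair in $P_0\cup e$ other than $e$ meets $P_0$. Hence, on the event $P=P_0\cup e$, the variable $\pi_e$ is the conditional expectation of $\P(e\in J\mid Z,J_{P_0})$ given $Z$ and part of $J_{P_0}$. Jensen's inequality gives
\[
 \E\bigl[(z_e-\pi_e)_+\mid P=P_0\cup e\bigr]\le\E\bigl(z_e-\P(e\in J\mid Z,J_{P_0})\bigr)_+.
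\]
Sum over $P_0$, using $\P(P=P_0\cup e)\le4\rho^2\,\P(P=P_0)$.
\end{proof}

\subsection{Inputs for the off-diagonal results}

\begin{theorem}[Containers]\label{thm:containers}
For fixed $k\ge3$ and large $N$, there is a family of at most $\exp(N^{2-1/(2k^2)})$ graphs on $[N]$, each with at most $N^{k-1/3}$ copies of $K_k$, such that every $K_k$-free graph on $[N]$ is contained in one of them.
\end{theorem}

This is \cite[Corollary~3.6]{ST}, applied to the hypergraph of copies of $K_k$ with $\tau=N^{-1/k^2}$ and $\epsilon=N^{-1/3}$. The codegree function there is $O_k(N^{-1/2})$. See also \cite{BMS}.

\begin{theorem}[Janson]\label{thm:Janson}
Let $\nu$ be a probability measure on the $t$-subsets of $[N]$, and put $\Delta=\sum_{|I|\ge2}\nu[I]^2p^{-\binom{|I|}2}$. The probability that no set in the support of $\nu$ is a clique of $G(N,p)$ is at most $\exp(-1/(2\Delta))$.
\end{theorem}

This follows from \cite[Theorem~2.14]{JLR} by listing each set a number of times proportional to its weight, after rational approximation.

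\begin{theorem}\label{thm:known}
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Shearer \cite{Shearer})} A triangle-free graph on $n$ vertices with average degree at most $D$ has an independent set of order $(1-o(1))n\log D/D$, as $D\to\infty$.
\item \textup{(Hefty, Horn, King, and Pfender \cite{HHKP})} $r(K_3,K_t)\ge(1/2-o(1))t^2/\log t$.
\item \textup{(Brada\v{c} \cite{Bradac}, with the Erd\H{o}s--Szekeres bound)} $r(K_k,K_t)=t^{k-1-o(1)}$ for fixed $k\ge3$.
\end{enumerate}
\end{theorem}

\section{The stable dense model}\label{sec:model}

We start the proof of Theorem~\ref{thm:random}. The constant $C$ will be fixed in Section~\ref{sec:local}, and $\eps_0$ is then taken sufficiently small. Implicit constants do not depend on $C$. The hypothesis on $N$ forces $t\ge3\eps^{-7}$, which we use freely to absorb lower-order factors. By monotonicity, we may assume that
\[
 \mu:=N^tp^{\binom t2}=e^{C\eps t^2}/c_t,
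 \qquad\text{so that}\qquad 1\le\mu\le e^{2t^2}.
\]
Until the end of Section~\ref{sec:windows}, put
\[
 m=e^{t/\eps},\qquad \tau=m^{-10},\qquad h=\lceil e^{12\eps t}\rceil,\qquad \beta=h^{-2}.
\]
The hypotheses give
\begin{equation}\label{eq:parameters}
 m\le N^{\eps^5},\qquad \mu\le m^t,\qquad
 e^{-\eps t}\le N^{-2/(t-1)}\le p\le N^{-1/t}.
\end{equation}
Consequently
\begin{equation}\label{eq:profile}
 N^ip^{\binom i2}\ge N^{i(t-i)/(t-1)}\quad(1\le i\le t),
 \qquad
 N^ip^{\binom i2}\ge\mu\quad(\eps^3t\le i\le t).
\end{equation}
For the second inequality, note that the logarithm of the left side is concave in $i$. It equals $\log\mu$ at $i=t$, and by the first inequality it is at least $\eps^{-3}t^2/2$ at $i=\eps^3t$.

We need one pseudorandom property. For $\eps^3t\le|I|\le t$, define
\[
 \Omega_G(I)=\sum_{K\supseteq I,\ |K|=t}\ \sum_Qp^{|Q|}\,
 \one\bigl[E(K)\setminus(E(I)\cup Q)\subseteq G\bigr],
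\]
where $Q$ runs over subsets of $E(K)\setminus E(I)$ of size at most $\eps^2t^2$. Call a graph $G$ on $[N]$ \emph{typical} if $\Omega_G(I)\le e^{2\eps t^2}$ for all such $I$.

\begin{lemma}\label{lem:typical}
The graph $G(N,p)$ is typical with probability at least $1-1/t$.
\end{lemma}

\begin{proof}
Fix $I$, expand $\E\,\Omega_G(I)^{t^3}$, and sum over the factors $(K,Q)$ one at a time. The union $V'$ of $I$ and the earlier sets $K$ has at most $t^4$ vertices. For the next factor there are at most $t^{5t}$ choices of $I'=K\cap V'\supseteq I$, then at most $N^{t-|I'|}$ choices of $K$, and at most $e^{\eps t^2}$ choices of $Q$. No pair in $E(K)\setminus E(I')$ occurs in an earlier factor. Each of these pairs contributes exactly $p$ to the expectation, whether or not it lies in $Q$, and the other pairs contribute at most $1$. By \eqref{eq:profile}, $N^{t-|I'|}p^{\binom t2-\binom{|I'|}2}\le1$. Each factor therefore multiplies the moment by at most $t^{5t}e^{\eps t^2}\le e^{2\eps t^2-1}$.

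Markov's inequality gives $\P(\Omega_G(I)>e^{2\eps t^2})\le e^{-t^3}$. There are at most $N^t\le e^{\eps t^3}$ sets $I$.
\end{proof}

\emph{From now until the end of Section~\ref{sec:windows}, suppose that $G(N,p)$ fails to be $K_t$-Ramsey with probability greater than $2/t$.} Put $b=\lceil2\eps t\rceil$ and $T=t+b$.

\begin{proposition}[Stable model]\label{prop:model}
There are a random pair of graphs $F\subseteq G$ on $[N]$, with $F$ always $K_t$-free and $G$ always typical, and weights $w_e\in\{0\}\cup[\eps/2,1]$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\KL(G)\le N^2/m^2$.
\item For every finite-valued $Y$, in any coupling with $(F,G)$,
\[
 \sum_e\E\bigl(\P(e\in F\mid Y)-\P(e\in F)\bigr)^2\le m^2\,\MI(Y;G).
\]
\item $pw_e\le\P(e\in F)$ for every pair $e$.
\item The density $\gamma=N^{-T}\sum_{|K|=T}w(K)$ satisfies $\gamma\ge e^{-O(\eps t^2)}c_t\ge e^{-2t^2}$.
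\end{enumerate}
\end{proposition}

\begin{proof}
Consider all laws of pairs $(F_1,F_2)$ of edge-disjoint $K_t$-free graphs whose union $G$ is typical. By compactness, we can choose one that maximizes
\[
 \Psi=\sum_{c=1}^2\sum_e\P(e\in F_c)^2-m^2\,\KL(G).
\]
With probability at least $1/t$, the graph $G(N,p)$ is typical and not $K_t$-Ramsey. Conditioning on this event gives an admissible law with $\Psi\ge-m^2\log t$. The maximizer therefore has $m^2\,\KL(G)\le\binom N2+m^2\log t\le N^2$, which is (a).

Each conditional law given $Y$ is admissible, so the average of $\Psi$ over these laws is at most the maximum. Under this averaging, the first term of $\Psi$ increases by the sum of the variances of the $\P(e\in F_c\mid Y)$, and $\KL$ increases by $\MI(Y;G)$. This proves (b) for both $F=F_1$ and $F=F_2$.

Call $e$ a \emph{hole} if $\P(e\in G)<(1-\eps)p$. By (a) and \eqref{eq:Pinsker}, there are at most $N^2/(2\eps^2p^2m^2)\le N^2/(4m)$ holes. On holes put $u^1_e=u^2_e=0$. On other pairs put $u_e^c=\P(e\in F_c)/\P(e\in G)$, except that if one of these two numbers is below $\eps$, we round it to $0$ and the other to $1$. Then
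\begin{equation}\label{eq:rounding}
 (1-\eps)^2p\,u_e^c\le\P(e\in F_c).
\end{equation}

Let $T'=T+2b$, and choose $v_1,\dots,v_{T'}\in[N]$ independently and uniformly. Call $ij$ \emph{bad} if $v_i=v_j$ or $v_iv_j$ is a hole. This has probability at most $1/m$. By \eqref{eq:Erdos}, the probability that there are $b$ disjoint bad pairs is at most
\[
 (T')^{2b}m^{-b}\le(T')^{2b}e^{-2t^2}\le c_{T'}/2.
\]
Otherwise some $T$ indices span no bad pair. Apply \eqref{eq:weighted} with $T'$ in place of $t$, after setting both weights to $1/2$ on the holes and on the diagonal. We obtain
\[
 \frac{c_{T'}}2\le\binom{T'}TT!\,N^{-T}\sum_{c=1}^2\sum_{|K|=T}u^c(K).
\]
Choose the color $c$ with the larger sum, and put $F=F_c$ and $w=(1-\eps)^2u^c$. Now (c) is \eqref{eq:rounding}, and (d) follows because $c_{T'}\ge e^{-O(\eps t^2)}c_t$ by Lemma~\ref{lem:continuity}.
\end{proof}

\section{Localization and marked pairs}\label{sec:local}

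The cliques of the model may be concentrated on an exponentially small proportion of the pairs. We now pass to a vertex set in which every clique has many pairs that carry little more than the average load. For a set $M$ of pairs, write $M(I)=|M\cap E(I)|$.

\begin{proposition}[Localization]\label{prop:local}
There are a set $U\subseteq[N]$ of size $n\ge e^{-3t}N$, a set $M\subseteq E(U)$ of \emph{marked} pairs, and a probability measure $\nu$ on the $t$-subsets of $U$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nu[I]\le2(m/N)^{|I|}$ whenever $|I|\le t/2$;
\item $\nu[I]\le e^{-40\eps t^2}\mu\,w(I)N^{-|I|}$ for every $I$;
\item $\nu[e]\le e^{3\eps t}/n^2$ for every $e\in M$;
\item $\eps^4t^2/8\le M(K)\le\eps^2t^2$ whenever $\nu(K)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a=\lceil\eps t\rceil$ and $\Lambda=\lceil e^{\eps t}\rceil$. Let $W(S,U)$ be the sum of $w(K)$ over the $T$-sets $K$ with $S\subseteq K\subseteq S\cup U$. Choose $S$ with $|S|\le3t/4$ and $U\ne\varnothing$ to maximize
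\[
 W(S,U)\,(N/m)^{|S|}\,(N/|U|)^{2a}.
\]
Write $n=|U|$ and $t'=T-|S|$. Comparing with $(\varnothing,[N])$ and using $W(S,U)\le n^{t'}$, we get
\[
 e^{-2t^2}\le\gamma\le m^{-|S|}(n/N)^{t'-2a}.
\]
Since $t'>2a$, this gives $|S|\le2\eps t$. Hence $t\le t'\le T$, and then $n\ge e^{-3t}N$. The same comparison gives $W(S,U)\ge\gamma e^{-6at}N^{t'}$.

Choose one of the sets counted by $W(S,U)$ with probability proportional to its weight, and delete $S$ from it. Let $K'\subseteq U$ be the resulting $t'$-set and $\nu'$ its law. Maximality gives
\begin{align}
 \nu'[I]&\le(m/N)^{|I|}&&(|I|\le t/2),\label{eq:spread}\\
 \P(v\in K'\subseteq U')&\le(m/N)(|U'|/n)^{2a}&&(v\in U,\ U'\subseteq U).\label{eq:noCluster}
\end{align}
Since all weights are at most $1$, we also have
\begin{equation}\label{eq:pointwise}
 \nu'[I]\le\frac{w(I)N^{t'-|I|}}{W(S,U)}\le\frac{e^{6at}}\gamma\,w(I)N^{-|I|}.
\end{equation}
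Using Proposition~\ref{prop:model}(d), fix the absolute constant $C$ so that $2e^{6at}/\gamma\le e^{-40\eps t^2}\mu$.

Call a pair $e\subseteq U$ \emph{heavy} if $\nu'[e]>t^2\Lambda^2/n^2$, and \emph{light} otherwise. As $\sum_e\nu'[e]\le t^2$, there are at most $n^2/\Lambda^2$ heavy pairs. Let $U_0$ be the set of vertices in more than $n/\Lambda$ heavy pairs, so $|U_0|\le2n/\Lambda$. For $v\in U_0$ put $U_v=U_0$. For $v\in U\setminus U_0$, let $U_v$ be the set of vertices forming a heavy pair with $v$. In both cases $|U_v|\le2n/\Lambda$.

Split $U$ into $\Lambda$ parts of size at most $2n/\Lambda$. If $|K'\setminus U_v|\le a$, then $K'$ lies in the union of $U_v$ and $a$ parts, a set of size at most $tn/\Lambda$. By \eqref{eq:noCluster}, the probability that this happens for some $v\in K'$ is at most
\[
 N\Lambda^a\cdot\frac mN\left(\frac t\Lambda\right)^{2a}
 \le\exp\left(\frac t\eps-\frac{\eps^2t^2}2\right)\le\frac14.
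\]
If it does not happen, then $K'$ has more than $a$ vertices outside $U_0$, and each of them is in at least $a$ light pairs of $K'$. Thus $K'$ contains at least $a^2/2$ light pairs.

Let $K$ be a $t$-subset of $K'$ with as many light pairs as possible. By averaging, it keeps at least half of them, so with probability at least $3/4$ it has at least $a^2/4$. Mark each light pair independently with probability $\eps^2$. For any such $K$, the variable $M(K)$ is binomial with mean between $\eps^4t^2/4$ and $\eps^2t^2/2$. By Chebyshev's inequality, it satisfies the bounds in (iv) with probability at least $3/4$. We can therefore fix $M$ so that $K$ satisfies these bounds with probability at least $1/2$.

Let $\nu$ be the law of $K$ conditioned on this event. Then (iv) holds, and $\nu[I]\le2\nu'[I]$ for every $I$. Properties (i)--(iii) follow from \eqref{eq:spread}, \eqref{eq:pointwise}, and the definition of a light pair.
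\end{proof}

\section{Transference through two windows}\label{sec:windows}

From now on all pairs lie in $U$, and $F_P$ refers to the edges of $F[U]$ meeting $P$.

Inside a $\tau$-random window, $F$ nearly contains a graph with independent edges, but so small a window need not contain any clique. A $\beta$-random window is large enough, but there the coupling is sufficiently accurate only on the marked pairs. We therefore first raise the density of the marked pairs by a factor $1/p$, which creates enough cliques for the small window. We then use the large window to thin the marked pairs again.

\subsection{Overlap estimates}

Put $z_e=w_e$ for $e\in M$ and $z_e=pw_e$ for $e\notin M$. Define
\[
 \alpha(I)=\frac{\nu[I]^2}{\tau^{|I|}z(I)},
 \qquad
 \alpha^+(I)=\sum_{I'\supseteq I}\alpha(I'),
\]
with $\alpha(I)=0$ if $\nu[I]=0$. By Proposition~\ref{prop:local}(ii), the denominator is positive in all other cases.

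\begin{lemma}\label{lem:overlap}
We have
\[
 \sum_e\alpha^+(e)\le\frac{2m^3}{(\tau n)^2},\qquad
 \sum_{e\in M}\alpha^+(e)\le\frac{2e^{4\eps t}}{(\tau n)^2},\qquad
 \sum_{3\le|I|\le\eps^3t}p^{-M(I)}\alpha^+(I)\le\frac1{(tN)^2}.
\]
\end{lemma}

\begin{proof}
We use properties (i)--(iv) of Proposition~\ref{prop:local} and the identity $\sum_{|I|=i}\nu[I]=\binom ti$. Nonzero weights $w_e$ are at least $\eps/2$, so (i) and (iii) give
\[
 \sum_e\alpha(e)\le\frac{m^3}{(\tau n)^2},\qquad
 \sum_{e\in M}\alpha(e)\le\frac{e^{4\eps t}}{(\tau n)^2}.
\]
A set of size at most $t$ contains fewer than $t^2$ pairs. All three assertions therefore follow once we show that
\begin{equation}\label{eq:overlap}
 \sum_{|I'|\ge3}\alpha(I')\sum_{I\subseteq I',\ |I|\le\eps^3t}p^{-M(I)}\le(tN)^{-2}.
\end{equation}
Since $2t/\tau\le m^{11}$, the sets $I'$ of size $i$ contribute at most
\[
 \Sigma_i=m^{11i}\max\frac{\nu[I']}{w(I')}\,p^{-\binom i2}p^{M(I')-M(I)},
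\]
where the maximum is over the terms with $|I'|=i$ and $\nu[I']>0$. It suffices to prove $\Sigma_i\le N^{-5/2}$ for each $i$.

Let $3\le i\le t/2$. By (i), $\nu[I']/w(I')\le2(m/N)^i(2/\eps)^{\binom i2}\le(m^2/N)^i$. Hence \eqref{eq:parameters} and \eqref{eq:profile} give
\[
 -\log_N\Sigma_i\ge i\left(\frac{t-i}{t-1}-13\eps^5\right).
\]
The right side is concave in $i$ and is at least $5/2$ at $i=3$ and at $i=t/2$.

Let $i>t/2$. By (ii), $\nu[I']/w(I')\le m^tN^{-i}$, and therefore
\[
 \Sigma_i\le N^{12\eps^5t-(t-i)/2}\max p^{M(I')-M(I)}.
\]
This is enough if $t-i\ge30\eps^5t$. Otherwise we use that $I'$ lies in a set in the support of $\nu$. By (iv),
\[
 M(I')-M(I)\ge\eps^4t^2/8-30\eps^5t^2-\eps^6t^2\ge\eps^4t^2/10.
\]
As $p\le N^{-1/t}$, we get $\Sigma_i\le N^{12\eps^5t-\eps^4t/10}\le N^{-5/2}$.
\end{proof}

\subsection{Raising the density of the marked pairs}

Let $P_1,\dots,P_h$ be independent $\beta$-random subsets of $U$, independent of $(F,G)$. Put
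\[
 Z_i=(P_1,F_{P_1},\dots,P_i,F_{P_i}),
 \qquad x^{(i)}_e=\P(e\in F\mid Z_i).
\]
Each sequence $(x_e^{(i)})_i$ is a martingale in $[0,1]$. Hence there is $0\le i<h$ with $\sum_e\E(x_e^{(i+1)}-x_e^{(i)})^2\le n^2/h$. Fix this $i$, and write $Z=Z_i$ and $x_e=x_e^{(i)}$. If $A$ is any $\beta$-random subset of $U$ independent of $(F,G,Z)$, then Cauchy--Schwarz gives
\begin{equation}\label{eq:flat}
 \sum_e\E\bigl|x_e-\P(e\in F\mid Z,A,F_A)\bigr|\le n^2h^{-1/2}.
\end{equation}

Given $P_1,\dots,P_i$, the variable $Z$ is described by at most $n\sum_j|P_j|$ bits. Thus $\MI(Z;G)\le h\beta n^2=n^2/h$. Also $\KL(G)\le N^2/m^2\le n^2/h$. Since $x_e\le\P(e\in G\mid Z)$, inequality \eqref{eq:Pinsker} and Cauchy--Schwarz give
\begin{equation}\label{eq:truncation}
 \sum_e\E(x_e-p)_+\le n^2h^{-1/2}.
\end{equation}

Define a random graph $J$ on $U$ as follows. On unmarked pairs it agrees with $F$. Conditionally on $(F,G,Z)$, it contains each marked pair $e$ independently with probability
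\[
 y_e=\min\{1,x_e/p\}.
\]

\subsection{The small window}

\begin{lemma}\label{lem:sigma}
Let $A$ be a $\beta$-random subset of $U$, independent of $J$. There are nonnegative weights $\sigma(K)$, which are deterministic functions of $(A,J[A])$ and vanish unless $\nu(K)>0$ and $K$ is a clique of $J[A]$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $1/2\le\E\,\sigma[\varnothing]\le1$;
\item $\sigma(K)\le e^{-15\eps t^2}p^{M(K)}$ for every $K$;
\item $\E\,\sigma[I]^2\le(\tau/\beta)^{|I|}\alpha^+(I)$ for every $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a $\tau$-random subset of $U$, independent of $(F,G,Z,J)$, and put $Y=(B,J_B)$. Counting bits as above gives $\MI(Y;G)\le\tau n^2$. By Proposition~\ref{prop:model}(b) and Cauchy--Schwarz,
\begin{equation}\label{eq:stableF}
 \sum_e\E\bigl|\P(e\in F\mid Y)-\P(e\in F)\bigr|\le n^2m^{-4}.
\end{equation}
Sample $(F',G')$ from the conditional law of $(F,G)$ given $Z$, using fresh randomness. It has the same law as $(F,G)$. Moreover $\P(e\in F'\mid Y)=\E[x_e\mid Y]$, and $\MI(Y;G')\le\tau n^2$ because $B$ is independent of $G'$. So the same argument gives
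\begin{equation}\label{eq:stableX}
 \sum_e\E\bigl|\E[x_e\mid Y]-\P(e\in F)\bigr|\le n^2m^{-4}.
\end{equation}

We next use Proposition~\ref{prop:model}(c). For an unmarked pair,
\[
 z_e-\P(e\in J\mid Y)\le\P(e\in F)-\P(e\in F\mid Y).
\]
For a marked pair, on the event $e\cap B=\varnothing$ we have $\P(e\in J\mid Y)=\E[y_e\mid Y]$. Since $py_e=x_e-(x_e-p)_+$, on this event
\[
 p\bigl(z_e-\P(e\in J\mid Y)\bigr)\le\P(e\in F)-\E[x_e\mid Y]+\E[(x_e-p)_+\mid Y].
\]
Apply Lemma~\ref{lem:window} to $J$ with window $B$, with $\mathcal E=E(U)$, and with no side variable. Put $\widetilde J=\{e\in E(B):\xi_e\le z_e\}$. Given $B$, this graph has independent edges with probabilities $z_e$. By \eqref{eq:truncation}--\eqref{eq:stableX}, the error set $D=\widetilde J\setminus J$ satisfies
\begin{equation}\label{eq:smallError}
 \E|D\setminus M|\le4(\tau n)^2m^{-4},
 \qquad
 \E|D\cap M|\le4(\tau n)^2\,\frac{m^{-4}+h^{-1/2}}p\le8(\tau n)^2e^{-5\eps t}.
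\end{equation}

For $K$ in the support of $\nu$, put
\[
 X(K)=\frac{\nu(K)}{\tau^tz(K)}\,\one\bigl[K\subseteq B,\ E(K)\subseteq\widetilde J\,\bigr].
\]
Then $\E X(K)=\nu(K)$ and
\[
 \E X(K)X(K')=\frac{\nu(K)\nu(K')}{\tau^{|K\cap K'|}z(K\cap K')}.
\]
Grouping by $K\cap K'$ gives $\E X[I]^2\le\alpha^+(I)$. A clique of $\widetilde J$ that is not a clique of $J$ contains a pair of $D$. Apply Cauchy--Schwarz separately to unmarked and marked pairs. By \eqref{eq:smallError} and Lemma~\ref{lem:overlap}, the expected $X$-weight of these cliques is at most
\begin{equation}\label{eq:lost}
 \E\sum_{e\in D}X[e]\le\sqrt{8/m}+\sqrt{16e^{-\eps t}}\le\frac12.
\end{equation}

Form $A$ by adding each vertex outside $B$ independently with probability $(\beta-\tau)/(1-\tau)$. Then $A$ is $\beta$-random and independent of $J$. Given $(A,J[A])$, the set $B$ is a $(\tau/\beta)$-random subset of $A$. Define
\[
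 \sigma(K)=\E\bigl[X(K)\one[E(K)\subseteq J]\ \big|\ A,J[A]\bigr].
\]
The support condition is clear, and (a) follows from \eqref{eq:lost}. By Proposition~\ref{prop:local}(ii),
\[
 \sigma(K)\le\frac{\nu(K)}{\beta^tz(K)}\le\beta^{-t}e^{-40\eps t^2}p^{M(K)}.
\]
This proves (b), since $\beta^{-t}\le e^{25\eps t^2}$. Finally, $X[I]$ vanishes unless $I\subseteq B$. Conditional Cauchy--Schwarz gives $\sigma[I]^2\le(\tau/\beta)^{|I|}\,\E[X[I]^2\mid A,J[A]]$, which proves (c).
\end{proof}

\subsection{The large window}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The conclusions of Lemma~\ref{lem:sigma} depend only on the law of $(A,J[A])$. We now realize that law in a different way.

Start with $(F,G,Z)$ and an independent $\beta$-random set $A\subseteq U$. Apply Lemma~\ref{lem:window} to $F[U]$ with window $A$, side variable $Z$, targets $x_e$, and $\mathcal E=M$. For each marked pair $e\subseteq A$, split $[0,1]$ into consecutive intervals of lengths
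\[
 y_ep,\qquad y_e(1-p),\qquad(1-y_e)p,\qquad(1-y_e)(1-p).
\]
According to the interval containing $\xi_e$, put $e$ in both $J[A]$ and a new set $R$, in $J[A]$ only, in $R$ only, or in neither. On unmarked pairs let $J[A]$ agree with $F$. Then $(A,J[A])$ has the same law as before. Given $(A,J[A])$, the set $R$ is a $p$-random subset of $M\cap E(A)$. A pair in $J[A]\cap R$ has $\xi_e\le y_ep\le x_e$. Hence, by \eqref{eq:flat}, the set $D'=(J[A]\cap R)\setminus F$ satisfies
\begin{equation}\label{eq:largeError}
 \E|D'|\le4(\beta n)^2e^{-6\eps t}.
\end{equation}

Put
\[
 X'(K)=\sigma(K)\,p^{-M(K)}\,\one[M\cap E(K)\subseteq R].
\]
Then $\E X'[\varnothing]=\E\,\sigma[\varnothing]\ge1/2$. If $X'(K)>0$, the unmarked pairs of $K$ lie in $F$ and its marked pairs lie in $J[A]\cap R$. As $F$ is $K_t$-free, $K$ must contain a pair of $D'$. Therefore
\begin{equation}\label{eq:final}
 \frac14\le\Bigl(\E\sum_{e\in D'}X'[e]\Bigr)^2\le\E|D'|\cdot\sum_{e\in M}\E X'[e]^2.
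\end{equation}
Averaging over $R$ first, we find
\[
 \sum_{e\in M}\E X'[e]^2
 =\E\sum_{K,K'}\sigma(K)\sigma(K')M(K\cap K')p^{-M(K\cap K')}
 \le\sum_{|I|\ge2}M(I)p^{-M(I)}\,\E\,\sigma[I]^2.
\]
By Lemma~\ref{lem:sigma}(c) and Lemma~\ref{lem:overlap}, the sets of size $2$ contribute at most $2e^{5\eps t}/(\beta n)^2$, and the sets with $3\le|I|\le\eps^3t$ contribute at most $N^{-2}$.

For larger $I$ we use that $G$ is typical. If $K\supseteq I$ and $\sigma(K)>0$, put $Q=(M\cap E(K))\setminus E(I)$. Then $|Q|=M(K)-M(I)\le\eps^2t^2$, and $E(K)\setminus(E(I)\cup Q)\subseteq F\subseteq G$. So Lemma~\ref{lem:sigma}(b) gives
\[
 p^{-M(I)}\sigma[I]\le e^{-15\eps t^2}\Omega_G(I)\le e^{-13\eps t^2}.
\]
Since $\sum_I\sigma[I]=2^t\sigma[\varnothing]$, these sets contribute at most $t^22^te^{-13\eps t^2}\le N^{-2}$.

The whole sum is thus at most $4e^{5\eps t}/(\beta n)^2$. Now \eqref{eq:largeError} and \eqref{eq:final} give $1/4\le16e^{-\eps t}$, which is false. This contradicts the assumption made in Section~\ref{sec:model}.
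\end{proof}

\section{The off-diagonal regime}\label{sec:off}

The parameters of the preceding three sections are no longer in force.

\begin{proof}[Proof of Theorem~\ref{thm:offTransfer}]
The number of independent $t$-sets is an integer, so we may assume $\binom mt^{-1}\le\gamma\le1$. Put $L=40k^2$ and $N=m^L$, and define $p$ by
\[
 \gamma\binom Ntp^{\binom t2}=N^2.
\]
Since $(N/m)^t\le\gamma\binom Nt\le N^t$, for large $t$ we have
\begin{equation}\label{eq:offP}
 N^{-1}\le p^{(t-1)/2}\le N^{-3/4}.
\end{equation}

Fix a container $H$ from Theorem~\ref{thm:containers}. A uniform $m$-subset of $[N]$ contains a $K_k$ of $H$ with probability at most $m^kN^{-1/3}\le1/2$. Condition on the opposite event, and choose uniformly a $t$-subset of this $m$-set that is independent in $H$. Its law $\nu$ satisfies
\[
 \nu[I]\le2(m/N)^{|I|},
 \qquad
 \nu(K)\le\frac2{\gamma\binom Nt}=2N^{-2}p^{\binom t2}.
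\]
In Theorem~\ref{thm:Janson}, the sets of size $i$ contribute at most $\Delta_i=\binom tip^{-\binom i2}\max_{|I|=i}\nu[I]$ to $\Delta$. For $2\le i\le t/2$, the first bound on $\nu$, together with \eqref{eq:offP} and $tm\le N^{2/L}$, gives
\[
 \Delta_i\le2N^{2i/L-i(t-i)/(t-1)}\le2N^{-2+4/L+2/(t-1)}.
\]
Here the exponent is convex in $i$ and is largest at $i=2$. For $i>t/2$ we have $\binom t2-\binom i2\ge\frac34(t-1)(t-i)$, so the second bound gives
\[
 \Delta_i\le2N^{-2}\bigl(tNp^{3(t-1)/4}\bigr)^{t-i}\le2N^{-2}\bigl(tN^{-1/8}\bigr)^{t-i}\le2N^{-2}.
\]
Thus $\Delta\le N^{-2+6/L}$ for large $t$.

As $6/L<1/(2k^2)$, we can take a union bound over the containers. With probability $1-o(1)$, for every container $H$ the graph $G(N,p)$ has a $K_t$ with no edge in $H$. Such a graph is $(K_k,K_t)$-Ramsey, since a $K_k$-free red graph lies in some container. By Markov's inequality, with probability at least $1/2$ it has at most $2N^2/\gamma$ copies of $K_t$.
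\end{proof}

\section{Assembly of the proofs}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be $K_t$-Ramsey. Inject its vertices at random into an optimally colored large complete graph. The expected number of monochromatic copies of $K_t$ in $G$ is at most $c_tk_t(G)$, so $k_t(G)\ge1/c_t$. Write $k_t(G)=\binom xt$ with real $x\ge t$. Lov\'asz's form of the Kruskal--Katona theorem gives $k_s(G)\ge\binom xs\ge\binom xt^{s/t}$. This is the lower bound.

For the upper bound put
\[
 \eps=2\left(\frac{t-s+1}t\right)^{1/7}.
\]
We must show that $r_{K_s}(K_t)\le c_t^{-s/t}e^{O(\eps t^2)}$. If $\eps>\eps_0$, this follows from $r(K_t)\le4^t$. Otherwise let $N=\lceil\exp(\eps^{-6}t)\rceil$. Since $\eps^7t\ge128$, we have $\log N\le2\eps^{-6}t\le\eps t^2/3$. Choose $p$ so that $\mu=N^tp^{\binom t2}=e^{C\eps t^2}/c_t$. By \eqref{eq:parameters},
\[
 \E\,k_s(G(N,p))\le N^sp^{\binom s2}\le\mu\,p^{-(t-s)(t-1)}\le\mu N^{2(t-s)}\le\mu e^{\eps t^2}.
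\]
Theorem~\ref{thm:random} and Markov's inequality provide a $K_t$-Ramsey graph with at most twice this number of copies of $K_s$. Finally, $c_t^{-1}\le c_t^{-s/t}4^{t(t-s)}\le c_t^{-s/t}e^{\eps t^2}$ by \eqref{eq:Erdos}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \eqref{eq:Erdos}, $\log(1/c_t)=\Theta(t^2)$. The first assertion is therefore Theorem~\ref{thm:main} combined with Conlon's bound. The others follow because $\log\binom{r(K_t)}t=t\log r(K_t)+O(t\log t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Put $f(t)=\log r(K_k,K_t)$. Let $X$ be a large integer, $j=\lceil X^{1-\delta}\rceil$, and $X\le t<2X$. Write $r=r(K_k,K_t)$ and $m=r(K_k,K_{t+j})$. Every $K_k$-free graph on $m$ vertices has an independent set of order $t+j$, and hence at least $\binom{t+j}j\ge(t/j)^j$ independent $t$-sets. Since $r\ge2t-1$,
\[
 \binom mt\Big/\binom rt\le\left(1+\frac{m-r}{r-t+1}\right)^t\le\left(\frac mr\right)^{2t}.
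\]
Theorem~\ref{thm:offTransfer} now gives
\begin{equation}\label{eq:offRatio}
 \log\frac{r_{K_t}(K_k,K_t)}{\binom rt}\le O_k(\log X)+4X\bigl(f(t+j)-f(t)\bigr)-j\log(X/j).
\end{equation}
The function $f$ is increasing, so Theorem~\ref{thm:known}(c) yields
\[
 \sum_{X\le t<2X}\bigl(f(t+j)-f(t)\bigr)\le j\bigl(f(3X)-f(X)\bigr)=o(j\log X).
\]
Hence all but $o(X)$ of these $t$ satisfy $f(t+j)-f(t)\le\delta j\log X/(16X)$. For them, the right side of \eqref{eq:offRatio} is at most $-\frac12\delta j\log X\le-t^{1-\delta}$. Summing over dyadic $X$ proves the first assertion. (To obtain infinitely many such $t$, the classical bound $r(K_k,K_t)\le t^{k-1}$ suffices, since it gives $f(3X)-f(X)=O_k(1)$ for infinitely many $X$.)

Now let $k=3$. Fix a small $\eta>0$ and put
\[
 m=t^3,\qquad d=\frac{(1-3\eta)\log t}t,\qquad n=\lceil t^{2-\eta}\rceil.
\]
We claim that, in any triangle-free graph on $m$ vertices, the proportion of $t$-sets that are independent is at least $(d-t^{-2})^t$. If some vertex has degree at least $dm$, its neighborhood already supplies them. Otherwise a uniform $n$-set induces a graph of expected average degree at most $dn$. With probability at least $\eta/2$, this average degree is at most $(1+\eta)dn$. In that event Theorem~\ref{thm:known}(a) gives an independent set of order at least
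\[
 (1-o(1))\frac{1-\eta}{(1+\eta)(1-3\eta)}\,t\ge t.
\]
The proportion is then at least $(\eta/2)\binom nt^{-1}\ge(\eta/2)(t/(en))^t\ge d^t$, which proves the claim.

Applying Theorem~\ref{thm:offTransfer} and letting $\eta\to0$, we obtain
\[
 r_{K_t}(K_3,K_t)\le\left(\frac{(1+o(1))t}{\log t}\right)^t.
\]
On the other hand, Theorem~\ref{thm:known}(b) and Stirling's formula give
\[
 \binom{r(K_3,K_t)}t\ge\left(\left(\frac e2-o(1)\right)\frac t{\log t}\right)^t.
\]
Dividing the two estimates proves the second assertion.
\end{proof}

\end{document}
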